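# The isometries of symmetric quasi-Banach spaces of measurable operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the surjective isometries between arbitrary complex symmetric quasi-Banach spaces over arbitrary semifinite von Neumann algebras. Outside canonically defined Hilbert summands, an isometry fixing the origin has the form $x\mapsto uhJ(x)$, with $u$ unitary, $h$ central and $J$ a real Jordan $*$-isomorphism. Over atomless algebras, and over atomic algebras whose atoms have equal trace, the only exception is $L^2$. We assume no local convexity, separability, order continuity, Fatou property or $\sigma$-finiteness. The isometry is not assumed to be positive or linear.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Write $S(\mathcal M,\tau)$ for the $\tau$-measurable operators, $\mu(x)$ for the singular value function [FK], and $\mathcal F$ for the bounded operators whose support has finite trace. A *symmetric quasi-Banach space* is a complex linear space $\mathcal F\subset X\subset S(\mathcal M,\tau)$ with a complete quasi-norm such that
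$$x\in X,\quad \mu(x')\le\mu(x)\quad\Longrightarrow\quad x'\in X,\quad \|x'\|\le\|x\|.$$
An *isometry* is a map with $\|Tx-Tx'\|=\|x-x'\|$. We call $\mathcal M$ *resonant* if it is atomless, or atomic with all atoms of equal trace.

The problem of describing the surjective isometries of such spaces goes back to Banach. For general semifinite algebras it was raised in [CMS, Su]; see [FGuHS, Question 1.0.2].

### Previous results

For **Banach** spaces, Zaidenberg [Z] treated complex symmetric function spaces, Sourour [So] separable operator ideals, and Yeadon [Y2] noncommutative $L^p$-spaces. Huang and Sukochev [HS] treated order continuous norms over resonant algebras. Fang, Guo, Huang and Sukochev [FGuHS] treated strongly symmetric spaces with the Fatou property over $\sigma$-finite resonant algebras. For real function spaces and self-adjoint parts, which we do not consider, see [KR, GH].

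For **quasi-Banach** spaces, the known results concern particular spaces or positive maps.

- The spaces $L^p$, $p<1$, are treated in [La, Sh].
- Order-preserving isometries for strictly log-monotone quasi-norms are treated in [HSZ].
- Fang, Gao, Huang and Sukochev [FGaHS] treat positive isometries of Marcinkiewicz spaces, the weak $\ell^p$ spaces and ideals, and certain normable spaces, including $L^{p,\infty}$ for $p>1$.
- Wang and Luo [WL] treat $L^{p,\infty}$ for $p\le1$ over $\sigma$-finite atomless algebras, and for all $p$ when the trace is finite.

To my knowledge, no general theorem was available even for quasi-Banach function spaces on $(0,1)$. The Banach space proofs use supporting functionals, whereas a quasi-Banach space may have trivial dual.

### Results

Let $Y$ be a second symmetric quasi-Banach space, over $(\mathcal N,\nu)$. A *real Jordan $*$-isomorphism* is a map
$$J(x)=wJ_0(x)+(1-w)J_0(x)^*,$$
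where $J_0:\mathcal M\to\mathcal N$ is a Jordan $*$-isomorphism and $w$ is a central projection. It extends canonically to the $*$-algebra of locally measurable operators [Y1]. That algebra contains the measurable operators for every trace, as well as all operators affiliated with the centre.

A map $T:X\to Y$ is *elementary* if
$$T(x)=u\,h\,J(x)\qquad\text{for all }x\in X,$$
where $u\in\mathcal N$ is unitary, $h$ is a positive injective operator affiliated with the centre of $\mathcal N$, and $J$ is a real Jordan $*$-isomorphism. Such a map is complex-linear exactly when $J$ is.

A quasi-norm need not be continuous, so we put
$$\|x\|_-=\inf\{\liminf_n\|x_n\|:\ x_n\to x\text{ in }X\}.$$
This equals $\|x\|$ when the quasi-norm is lower semicontinuous. That is the case for every norm, every $p$-norm, and every Lorentz quasi-norm $\|\cdot\|_{p,q}$.

**Definition.** A central projection $z$ is a *Hilbert summand* of $X$ if $(zX,\|\cdot\|_-)$ is a Hilbert space of complex dimension at least $2$ and, for $x\in zX$ and $y\in(1-z)X$, the number $\|y+x\|_-$ depends only on $y$ and $\|x\|_-$.

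The maximal Hilbert summands $z_\gamma$ are pairwise orthogonal (Lemma 3). Put $z_*=1-\sum_\gamma z_\gamma$. Denote the corresponding projections for $Y$ by $w_\delta$ and $w_*$.

**Theorem A.** *Let $X$ and $Y$ be symmetric quasi-Banach spaces over arbitrary semifinite von Neumann algebras. Let $T:X\to Y$ be a surjective isometry with $T(0)=0$. Then $T$ is real-linear. The maximal Hilbert summands of $X$ and $Y$ can be indexed by the same set so that*
$$T(z_\gamma x)=w_\gamma T(x),\qquad T(z_*x)=w_*T(x)\qquad(x\in X),$$
*and $T:z_*X\to w_*Y$ is elementary. In particular, if $X$ has no Hilbert summand, then $T$ is elementary.*

This is sharp. If $\|\cdot\|=\|\cdot\|_-$, every unitary operator on a Hilbert summand extends by the identity to an isometry of $X$. Some of these isometries fail to preserve orthogonality of supports, so they are not elementary. Thus, for lower semicontinuous quasi-norms, all surjective isometries fixing $0$ are elementary if and only if there is no Hilbert summand.

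**Theorem B.** *Let $\mathcal M$ be resonant and let $T$ be as in Theorem A.*

1. *Unless $X=L^2(\mathcal M,\tau)$ and $\|\cdot\|_-$ is a multiple of $\|\cdot\|_2$, the space $X$ has no Hilbert summand and $T$ is elementary.*
2. *Suppose that $\mathcal M$ is atomless and that the quasi-norm of $X$ is not equivalent on $\mathcal F$ to any $\|\cdot\|_p$, $0<p\le\infty$. Then $T=auJ$ and $\nu\circ J=\kappa\tau$ on $\mathcal M_+$, for some scalars $a,\kappa>0$.*

Part 2 extends the Zaidenberg–Kalton–Randrianantoanina theorem for complex spaces, and its noncommutative version in [FGuHS], to all quasi-Banach spaces. It also answers the isometric form of Mityagin's question (see [FGuHS]) in this class. Indeed, such a space over a finite trace cannot be isometric to a symmetric space over an infinite trace.

The use of $\|\cdot\|_-$ cannot be avoided. On $L^2(0,1)$, let $\|x\|=\|x\|_2$ for bounded $x$ and $\|x\|=2\|x\|_2$ otherwise. This is a symmetric quasi-norm, and $x\mapsto x-2\int x$ is an isometry for it.

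Write $L_ax=ax$ and $R_bx=xb$.

**Theorem C.** *Suppose that $X$ has no Hilbert summand. A bounded real-linear operator $D$ on $X$ generates a group of isometries if and only if $D=L_a+R_b$ with $a,b\in\mathcal M$ skew-adjoint.*

**Corollary D.** *Let $0<p<\infty$, $0<q\le\infty$ and $(p,q)\ne(2,2)$. Over arbitrary semifinite algebras, every surjective isometry $L^{p,q}(\mathcal M,\tau)\to L^{p,q}(\mathcal N,\nu)$ fixing $0$ is elementary. If $\mathcal M$ is atomless and $p\ne q$, these isometries are exactly the maps $auJ$ with $\nu\circ J=a^{-p}\tau$ on $\mathcal M_+$.*

The case $q=\infty$ contains the representation in [WL, Theorem 1].

### Method

Studying isometries through generators of isometry groups is Lumer's idea [Lu], developed in [Ro, So, HS]. Hilbert summands are an analogue of the Hilbert components of Kalton and Wood [KW].

The new point is a substitute for duality. A suitable off-diagonal part of a generator has all its odd powers among the generators. This gives it a bounded odd functional calculus, which produces an exact Euclidean rotation of any vector in its range. Symmetry then forces a Hilbert summand.

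## 2. Preliminaries

Let $K$ be a constant with $\|x+y\|\le K(\|x\|+\|y\|)$ for all quasi-norms in use. By the Aoki–Rolewicz theorem [KPR], $X$ has an equivalent $\rho$-norm for some $0<\rho\le1$. Hence a series in $X$, or of bounded operators on $X$, converges whenever the quasi-norms of its terms are $\rho$-summable.

We write $\ell(x)$ and $r(x)$ for the left and right supports, and $d_x(s)=\tau(1_{(s,\infty)}(|x|))$. Two elements are *orthogonal* if their left supports are orthogonal and so are their right supports.

Let $z_c$ be the largest central projection such that $z_c\mathcal M$ is atomless. The *blocks* of $\mathcal M$ are $z_c$, if it is nonzero, and the central supports of the minimal projections. The blocks have sum $1$, and each defines a resonant algebra.

**Lemma 1.** *A surjective isometry $T$ between quasi-normed spaces is real-affine.*

*Proof.* The reflection proof of the Mazur–Ulam theorem [V, N] applies. Fix $a,b$ and let $m=(a+b)/2$. The defect $\|Tm-(Ta+Tb)/2\|$ is at most $K\|a-b\|/2$. If $\sigma(y)=Ta+Tb-y$, the surjective isometry $T^{-1}\sigma T$ interchanges $a$ and $b$, and its defect is twice that of $T$. Iterating shows that the defect is zero. So $T$ is continuous and preserves midpoints. ∎

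**Lemma 2.** *The functional $\|\cdot\|_-$ is an equivalent lower semicontinuous quasi-norm, and surjective real-linear isometries preserve it. Moreover:*

**(N1)** $\|axb\|_-\le\|a\|_\infty\|x\|_-\|b\|_\infty$ *for* $a,b\in\mathcal M$.

**(N2)** *Let $z$ be a central projection with $z\mathcal M$ resonant. If $y\in(1-z)X$, $x,x'\in zX$ and $\mu(x')\le\mu(x)$, then $\|y+x'\|_-\le\|y+x\|_-$.*

*Proof.* We have $\|x\|_-\le\|x\|\le K\|x\|_-$, and everything except (N2) follows directly from the definition.

For (N2), fix $\lambda>1$. We claim that for each $\zeta\in zX$ there is a projection $q\le z$ with
$$\mu(x'(1-q))\le\lambda^2\mu(x+\zeta),\qquad \|x'q\|\le C_\lambda\|\zeta\|.\tag{1}$$
Granting this, choose $y_n\to y$ in $(1-z)X$ and $\zeta_n\to0$ in $zX$ such that $\|y_n+x+\zeta_n\|\to\|y+x\|_-$. Let $q_n$ be given by (1) for $\zeta_n$. Then $y_n+x'(1-q_n)\to y+x'$, so $\|y+x'\|_-\le\lambda^2\|y+x\|_-$. Letting $\lambda\downarrow1$ gives (N2).

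To prove (1), put $c=1-\lambda^{-1}$. For $k\in\mathbb Z$, put
$$p_k=1_{(\lambda^k,\lambda^{k+1}]}(|x'|),\qquad n_k=\tau\big(1_{(c\lambda^k,c\lambda^{k+1}]}(|\zeta|)\big).$$
The operator $w=\sum_k\lambda^{k+1}p_k$ belongs to $X$, and $x'=aw$ for a contraction $a$. So it suffices to prove (1) with $w$ in place of $x'$.

Choose orthogonal subprojections $q_{k,0},q_{k,1},\dots$ of $p_k$ successively. If the remaining part of $p_k$ has trace at most $n_{k+j}$, let $q_{k,j}$ be all of it. Otherwise use resonance to take $\tau(q_{k,j})=n_{k+j}$. Put $q^{(j)}=\sum_kq_{k,j}$ and $q=\sum_jq^{(j)}$. For each $k$, either $p_k\le q$ or $\tau(p_kq)=d_\zeta(c\lambda^k)<\infty$.

We have $\mu(wq^{(j)})\le c^{-1}\lambda^{1-j}\mu(\zeta)$. Thus $\sum_jwq^{(j)}$ converges in $X$ to an element of quasi-norm at most $C_\lambda\|\zeta\|$. Multiplying on the right by each $q^{(j)}$ and by $1-q$ identifies this element as $wq$.

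Now let $\lambda^k\le s<\lambda^{k+1}$. If $d_{w(1-q)}(s)\ne0$, let $l\ge k$ be the least index with $p_l\not\le q$. Then
$$d_{w(1-q)}(s)\le d_x(\lambda^l)-d_\zeta(c\lambda^l)\le d_{x+\zeta}(\lambda^{l-1})\le d_{x+\zeta}(\lambda^{-2}s).$$
This proves (1). ∎

**Convention.** Until the proof of Theorem B(2), $\|\cdot\|$ denotes $\|\cdot\|_-$.

Let $G$ be the group of surjective real-linear isometries of $X$. Lower semicontinuity has two consequences.

**(L1)** If $c_\alpha\in\mathcal M$ are contractions and $xc_\alpha\to x$, then $\|xc_\alpha\|\to\|x\|$.

**(L2)** If $U_n\in G$ and $U_n\xi\to\eta$, then $\|\eta\|=\|\xi\|$. This holds because $U_n^{-1}\eta\to\xi$ as well.

Orthogonal elements $x,x'$ of a Hilbert summand are orthogonal for its inner product. Indeed, by (N1), $\|x+\omega x'\|$ is constant for $|\omega|=1$.

**Lemma 3.** *Every Hilbert summand lies under a maximal one. Distinct maximal Hilbert summands are orthogonal.*

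*Proof.* Let $z,z'$ be Hilbert summands with $zz'\ne0$, and choose a unit vector $\xi\in zz'X$. For $x\in(z\vee z')X$ and $y\in(1-z\vee z')X$,
$$\|y+x\|=\big\|y+\|zx\|\xi+(1-z)x\big\|=\big\|y+(\|zx\|^2+\|(1-z)x\|^2)^{1/2}\xi\big\|.$$
Hence $z\vee z'$ is a Hilbert summand.

The Hilbert summands $z_\alpha$ above a given one therefore form a directed family. Let $z$ be its supremum and let $x\in zX$. The numbers $\|z_\alpha x\|$ are increasing and bounded. By Pythagoras' theorem the net $(z_\alpha x)$ is Cauchy, and its limit must be $x$. By (L1), $\|x\|=\lim\|z_\alpha x\|$, so $zX$ is a Hilbert space. Let $\xi$ be a unit vector in the given summand and let $y\in(1-z)X$. Then (L1) also gives
$$\|y+x\|=\lim\|y+z_\alpha x\|=\lim\big\|y+\|z_\alpha x\|\xi\big\|=\big\|y+\|x\|\xi\big\|.$$
So $z$ is a Hilbert summand. ∎

**Lemma 4.** *A bounded operator $S$ on $X$ that commutes with every $R_b$ equals $L_a$ for some $a\in\mathcal M$. The same holds with left and right interchanged. If $L_a=R_b$ on $\mathcal F$, then $a=b$ and this element is central.*

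*Proof.* Let $e$ be a finite-trace projection. Then $S(e)=S(e)e$, so $q=1_{(\lambda,\infty)}(|S(e)|)$ lies under $e$, and
$$\lambda\|q\|\le\|S(e)q\|=\|S(q)\|\le\|S\|\|q\|.$$
Hence $\|S(e)\|_\infty\le\|S\|$. Also $S(f)e=S(e)$ for $e\le f$. So a weak* cluster point $a$ of the net $(S(f))$ satisfies $ae=S(e)$ for all $e$. It follows that $S(x)=S(\ell(x))x=ax$ for $x\in\mathcal F$.

For general $x\in X$, we obtain $(S(x)-ax)e=0$ for every finite-trace projection $e$ such that $xe$ is bounded. These projections have supremum $1$, so $S(x)=ax$.

For the last assertion, let $e\uparrow1$ in $ae=eb$. This gives $a=b$, and this element commutes with the weak* dense ideal $\mathcal F$. ∎

## 3. Generators and rotations

Let $\mathfrak k=\mathfrak k(X)$ be the set of bounded real-linear operators $D$ with $e^{tD}\in G$ for all $t\in\mathbb R$. We call its elements *generators*. By (N1), $L_a+R_b\in\mathfrak k$ whenever $a,b$ are skew-adjoint.

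**Lemma 5.** *The set $\mathfrak k$ is a closed real Lie algebra, invariant under conjugation by $G$.*

*Proof.* Invariance is clear. By (L2), an invertible limit of elements of $G$ belongs to $G$. Hence $\mathfrak k$ is closed.

For $A,B\in\mathfrak k$, write $e^{tA/n}e^{tB/n}=1+C_n/n$, so that $C_n\to t(A+B)$. Dominated convergence for $\rho$-summable series gives
$$(1+C_n/n)^n=\sum_k\binom nk n^{-k}C_n^k\longrightarrow e^{t(A+B)}.$$
Thus $A+B\in\mathfrak k$. Finally, $[A,B]=\lim_{t\to0}t^{-1}(e^{tA}Be^{-tA}-B)$ belongs to $\mathfrak k$. ∎

In particular, the complex-linear and conjugate-linear parts $\frac12(D\mp iDi)$ of a generator are generators.

**Lemma 6 (rotation lemma).** *Suppose that $D^{2k+1}\in\mathfrak k$ for all $k\ge0$. For every $x\in DX$ there is an $x'$ in the closed real span of $\{D^{2k+1}x:k\ge0\}$ such that*
$$\|y+ax+bx'\|=\big\|y+\sqrt{a^2+b^2}\,x\big\|\qquad(a,b\in\mathbb R,\ y\in\ker D).$$

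*Proof.* Let $\mathcal C$ be the real algebra of smooth $2\pi$-periodic complex functions with real Fourier coefficients. For $f\in\mathcal C$, put
$$\Phi(f)=\sum_{n\in\mathbb Z}\hat f(n)e^{nD}.$$
The operators $e^{nD}$ are isometries, so $\Phi$ is continuous for the $C^m$ norm when $m\rho>1$. It is a unital homomorphism, because it is one on trigonometric polynomials.

Let $\mathcal O$ be the space of smooth, real, odd, $2\pi$-periodic functions. If $g=\sum_{n\ge1}b_n\sin n\theta$ belongs to $\mathcal O$, then $ig\in\mathcal C$ and
$$\Phi(ig)=\sum_{n\ge1}b_n\sinh(nD).$$
This operator lies in the closed real span of the odd powers of $D$, and hence in $\mathfrak k$. Therefore $\Phi(e^{ig})=\exp\Phi(ig)\in G$.

If $\sup|g|<1$, then $\gamma=\arcsin g$ belongs to $\mathcal O$, and $ig=\frac12(e^{i\gamma}-e^{-i\gamma})$. So $\Phi(ig)$ is half the difference of two isometries. By homogeneity,
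$$\|\Phi(ig)\|\le K\sup|g|\qquad(g\in\mathcal O).\tag{2}$$

After multiplying $D$ by a small positive number, we may assume that $\sum_kD^{2k}/(2k+1)!$ is invertible. Then $x=\sinh(D)\eta=\Phi(i\sin)\eta$ for some $\eta\in X$. Choose $g_m\in\mathcal O$ vanishing near $\pi\mathbb Z$ and converging uniformly to $\sin$. By (2), the vectors $x_m=\Phi(ig_m)\eta$ converge to $x$.

Choose $s_n\in\mathcal O$ with $|s_n|\le1$ and $s_n=1$ on $[1/n,\pi-1/n]$. Put $S_n=\Phi(is_n)\in\mathfrak k$. For fixed $m$ and large $n$, the vector $S_nx_m$ is independent of $n$, and $S_n^2x_m=-x_m$. Consequently,
$$e^{tS_n}x_m=(\cos t)x_m+(\sin t)S_nx_m.$$
The operators $S_n$ are uniformly bounded by (2), and the $e^{tS_n}$ are isometries. Hence $S_nx$ converges to some $x'$ in the required span. For $y\in\ker D$ and $c\ge0$, we get
$$e^{tS_n}(y+cx)\longrightarrow y+c(\cos t)x+c(\sin t)x'.$$
Now apply (L2). ∎

## 4. Off-diagonal generators force Hilbert summands

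**Proposition 7.** *Let $e_0\perp e_1$ and $f_0\perp f_1$ be projections, and put $P_{ij}=L_{e_i}R_{f_j}$. Suppose that $P_{11}DP_{00}\ne0$ for some $D\in\mathfrak k$. Then there is a Hilbert summand $z$ with $zf_0\ne0$ and $zf_1\ne0$. It is a sum of one or two blocks. On each of these blocks, $X$ coincides with $L^2$ and has a proportional norm.*

*Proof.* We may assume that $D$ is complex-linear or conjugate-linear. Put $e_2=1-e_0-e_1$ and $f_2=1-f_0-f_1$.

**Step 1: a rotation.** For signs $\epsilon,\delta\in\{\pm1\}^3$, the map $\sigma x=(\sum\epsilon_ie_i)x(\sum\delta_jf_j)$ is an involution in $G$. Averaging $\epsilon_0\epsilon_1\delta_0\delta_1\,\sigma D\sigma$ over all signs shows that
$$E=\sum_{i,j\in\{0,1\}}P_{1-i,1-j}\,D\,P_{ij}\in\mathfrak k.$$
If $D$ is complex-linear, let $I=iL_{e_1-e_0}$. If $D$ is conjugate-linear, let $I$ be multiplication by $i$. In both cases
$$I\in\mathfrak k,\qquad IE=-EI,\qquad I^2E=-E.$$
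Since $[IE^k,E]=2IE^{k+1}$, induction gives $IE^k\in\mathfrak k$ for all $k\ge0$. For odd $k$ we have $[I,IE^k]=-2E^k$. Thus every odd power of $E$ belongs to $\mathfrak k$.

The operator $E$ vanishes on $e_2Xf_2$ and maps each of $P_{00}X$ and $P_{11}X$ into the other. By Lemma 6, for each $x\in\operatorname{ran}P_{11}DP_{00}$ there is an $x'\in\overline{\operatorname{ran}}\,P_{00}DP_{11}$ with
$$\|y'+ax+bx'\|=\big\|y'+\sqrt{a^2+b^2}\,x\big\|\qquad(a,b\in\mathbb R,\ y'\in e_2Xf_2).\tag{3}$$
In particular, $\|x'\|=\|x\|$. Hence, for any such system of projections,
$$P_{11}DP_{00}\ne0\quad\Longleftrightarrow\quad P_{00}DP_{11}\ne0.\tag{4}$$

**Step 2: shrinking the projections.** Fix $\varepsilon>0$ and a nonzero $\xi\in\operatorname{ran}P_{11}DP_{00}$. Choose a nonzero projection $f\le r(\xi)$ which either is minimal or lies under $z_c$ and has trace at most $\varepsilon$. Replace $f_1$ by $f$, and replace $e_1$ by $\ell(\xi f)$, which is equivalent to $f$. The operator $P_{11}DP_{00}$ remains nonzero. By (4), we can shrink $e_0$ and $f_0$ in the same way.

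Equivalent finite projections have equivalent complements. So there is now a unitary $w$ with $we_iw^*=f_i$ for $i=0,1$. Replacing $D$ by $L_wDL_w^{-1}$, we may assume that $e_i=f_i$.

Let $b_i$ be the block above $f_i$, and put $z=b_0\vee b_1$. If at least one of $f_0,f_1$ is minimal, use (4) to arrange that $f_0$ is minimal. We may repeat the shrinking with any smaller $\varepsilon$ without changing $b_0$ and $b_1$.

**Step 3: rotating a projection.** Let $0\ne\xi=v|\xi|$ belong to $\operatorname{ran}P_{11}DP_{00}$. Choose $\delta>0$ with $g=1_{(\delta,\infty)}(|\xi|)\ne0$. For every projection $q\le g$, there is a $c\in f_1\mathcal Mf_1$ with $c\xi=q$.

Write $c=\sum_j t_ju_j$ as a finite real combination of unitaries of $f_1\mathcal Mf_1$. Put $U_j=L_{u_j+1-f_1}$ and $D_c=\sum_jt_jU_jDU_j^{-1}$. Then $D_c\in\mathfrak k$ and
$$P_{11}D_cP_{00}=L_cP_{11}DP_{00}.$$
Step 1, applied to $D_c$, shows that **(3) holds with $x=q$** and some $x'\in f_0Xf_0$.

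**Step 4: merging coefficients.** For a nonzero finite-trace projection $p$, write $\hat p=p/\|p\|$. Consider a finite sum $x=\sum_ja_jp_j$ with $a_j\ge0$, where the $p_j\le z$ are orthogonal projections, each of which is minimal or lies under $z_c$.

If $b_1=z_c$, assume that the $p_j$ under $z_c$ have a common trace $s\le\tau(g)$ and total trace at most $\tau(z_c)-2\varepsilon$. In that case choose $q\le g$ of trace $s$. Otherwise put $q=f_1$. We claim that
$$\|y+x\|=\Big\|y+\Big(\sum_ja_j^2\|p_j\|^2\Big)^{1/2}\hat q\Big\|\qquad(y\in(1-z)X).\tag{5}$$
By (N2), terms can be moved to other orthogonal projections of the same traces within a block, without changing the quasi-norm.

*Suppose that $f_0$ is minimal.* Then $x'$ in Step 3 is a scalar multiple of $f_0$. By (3) and (N1), the number $\|y'+a\hat q+b\hat f_0\|$ depends only on $y'\in f_2Xf_2$ and $a^2+b^2$. So a term at $q$ and a term at $f_0$ can be merged into a single term at either place, provided all other terms lie under $f_2$.

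If $b_0=b_1$, any two terms can be placed at $q$ and $f_0$, and (5) follows by induction. If $b_0\ne b_1$, place one term of $b_0x$, possibly zero, at $f_0$. Merge the terms of $b_1x$ into it one at a time, placing each at $q$. Then merge the terms under $b_0$ into $q$ one at a time, placing each at $f_0$. This gives (5).

*Suppose that $f_0,f_1\le z_c$.* Place one term $bq$ at $q$ and all the others under $f_2$. Let $ap$ be a second term, and let $y'$ be the sum of $y$ and the remaining terms. Then
$$\|y'+ap+bq\|=\|y'+ap+bx'\|=\|y'+aq+bx'\|=\big\|y'+\sqrt{a^2+b^2}\,q\big\|.$$
The first equality is (3), with $y'+ap$ in place of $y'$ and with coefficient $0$ on $x$. The second is (N2), and the third is (3) again. Induction gives (5).

**Step 5: simple elements.** Let $\mathcal D$ be the set of $x\in z\mathcal F$ such that $|x|$ has finite spectrum. If $b_1=z_c$, we also require that the spectral projections of $z_c|x|$ for nonzero eigenvalues have rational traces whose sum is less than $\tau(z_c)$.

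The moduli of any two elements of $\mathcal D$ are covered by Step 4 with the same $\varepsilon$, $s$ and $q$. Also $\|y+x\|=\|y+|x|\|$ by (N1). Hence (5) has two consequences.

First, for $x\in\mathcal D$, the number $\|y+x\|$ depends only on $y\in(1-z)X$ and $\|x\|$.

Second, for nonzero projections $p\in\mathcal D$ under a block $b\le z$, the ratio $\omega_b=\|p\|^2/\tau(p)$ depends only on $b$, and
$$\|x\|=N(x):=\Big(\sum_{b\le z}\omega_b\,\tau(bx^*x)\Big)^{1/2}\qquad(x\in\mathcal D).$$

**Step 6: all elements.** Let $x\in zX$. Approximate $|x|$ from below by spectral step functions, and then pass to subprojections. This gives contractions $c_n\in z\mathcal M$ such that $x_n=xc_n\in\mathcal D$ and $N(x_n)\to N(x)$, with $N(x-x_n)\to0$ if $N(x)<\infty$. By (N1), $N(x)\le\|x\|$.

Conversely, every $x\in z\mathcal F$ is a sum of at most three elements $x_i$, each supported in one block $b$, such that $\mu(x_i)\le\mu(x_i')$ for some $x_i'\in\mathcal D\cap b\mathcal M$ with $N(x_i')\le2N(x)$. To see this, split $x$ into its blocks and halve the support of the atomless part. By (N2), $\|x\|\le CN(x)$ on $z\mathcal F$. Since $X$ is complete, the two inequalities show that $zX=L^2(z\mathcal M,\tau)$, with the same topology.

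The approximants $x_n$ therefore converge to $x$ in $X$. Fix a unit vector $\xi\in\mathcal D$. For $y\in(1-z)X$, two applications of (L1) give
$$\|y+x\|=\lim_n\|y+x_n\|=\lim_n\|y+N(x_n)\xi\|=\|y+N(x)\xi\|.$$
Thus $\|\cdot\|=N$ on $zX$, and $z$ is a Hilbert summand. ∎

## 5. The generators

The next proposition contains Theorem C.

**Proposition 8.** *Every $D\in\mathfrak k$ commutes with each $L_{z_\gamma}$ and with $L_{z_*}$. Its restriction to $z_*X$ is $L_a+R_b$ with $a,b\in z_*\mathcal M$ skew-adjoint.*

*Proof.* Let $z$ be $z_*$ or one of the $z_\gamma$. By Lemma 3, no Hilbert summand meets both $z$ and $1-z$. Proposition 7 therefore gives $L_zDL_{1-z}=L_{1-z}DL_z=0$.

Proposition 7 also gives $P_{11}DP_{00}=0$ whenever all four projections lie under $z_*$. From now on we write $X,\mathcal M$ for $z_*X,z_*\mathcal M$. Decomposing with respect to $e,1-e$ on the left and $f,1-f$ on the right, we get $[L_e,[R_f,D]]=0$ for all projections $e,f$. By spectral approximation,
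$$[L_a,[R_b,D]]=0\qquad(a=a^*,\ b=b^*).\tag{6}$$
We treat the complex-linear and conjugate-linear parts of $D$ separately.

**The complex-linear case.** Here (6) holds for all $a,b$. Since $L_a$ and $R_b$ commute, $[D,L_a]$ commutes with every $R_b$. By Lemma 4, $[D,L_a]=L_{\delta(a)}$ for a derivation $\delta$ of $\mathcal M$. Every derivation of a von Neumann algebra is inner, by the Kadison–Sakai theorem [Sa]. Write $\delta=[c,\cdot\,]$. Then $D-L_c$ commutes with every $L_a$, so $D=L_c+R_d$ by Lemma 4.

Let $a=\operatorname{Re}c$ and $b=\operatorname{Re}d$. Subtracting the skew-adjoint parts shows that $H=L_a+R_b\in\mathfrak k$. We show that $H=0$.

Let $p=1_{[s,\infty)}(a)$ and $q=1_{[t,\infty)}(b)$, where $s+t>0$. For $x\in pXq$, (N1) gives
$$\|x\|\le e^{-s-t}\|e^axe^b\|=e^{-s-t}\|x\|.$$
So $p\mathcal Fq=0$. The same argument applies to $-H$. Hence the joint spectral measure of the commuting self-adjoint operators $L_a,R_b$ on $L^2(\mathcal M,\tau)$ is concentrated on the line $s+t=0$. Thus $L_a=-R_b$ on $\mathcal F$, and $H=0$ by Lemma 4.

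**The conjugate-linear case.** Let $z$ be the largest central projection with $z\mathcal M$ abelian. Suppose that a conjugate-linear operator $S$ commutes with $L_a$ for all self-adjoint $a$. Let $c=[a,a']$ with $a,a'$ self-adjoint. Then $S$ commutes with $L_c=[L_a,L_{a'}]$. It also anticommutes with $L_c$, because $ic$ is self-adjoint. So $L_cS=0$. The supports of these commutators have supremum $1-z$, whence $L_{1-z}S=0$. The same holds with right multiplications in place of left ones.

Apply this to $S=[R_b,D]$, using (6). It follows that $L_{1-z}D$ commutes with $R_b$ for all self-adjoint $b$. The right-handed version then gives $L_{1-z}D=0$.

For a projection $e\le z$, put $P=L_e=R_e$. By (6), $PD+DP=2PDP$, so $PD=DP$. In particular, $D$ vanishes on $(1-z)X$. Lemma 4, applied to $x\mapsto D(x^*)$ on $zX$, gives $Dx=wx^*$ for some $w\in z\mathcal M$.

Choose a unitary $v\in z\mathcal M$ with $w=v^2|w|$. For every finite-trace projection $e\le z$,
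$$\exp(tD)(ve)=\exp(t|w|)\,ve.$$
This stays bounded as $t\to\infty$ only if $we=0$. Hence $w=0$ and $D=0$. ∎

## 6. Proof of Theorem A

By Lemmas 1 and 2, $T$ is real-linear and $T\mathfrak k(X)T^{-1}=\mathfrak k(Y)$.

**Step 1: the Hilbert summands.** Put $V=T(z_\gamma X)$. Rotations of the real Hilbert space $z_\gamma X$ extend to isometries of $X$. So every real plane in $V$ is the range of an element of $\mathfrak k(Y)$. An operator commuting with $\mathfrak k(Y)$ therefore preserves every plane in $V$. As $\dim_{\mathbb R}V\ge4$, it preserves every line in $V$, so it acts on $V$ as a real scalar.

By Proposition 8, this applies to $iL_{w_*}$ and to each $L_{w_\delta}$. The only possible real eigenvalue of $iL_{w_*}$ is $0$, so $w_*V=0$. It follows that $V\subset w_\delta Y$ for some $\delta$. Applying the same argument to $T^{-1}$, we obtain a common indexing with $T(z_\gamma X)=w_\gamma Y$.

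If $z$ is $z_*$ or one of the $z_\gamma$, then $(1-z)X$ is the common kernel of the generators whose range lies in $zX$. Indeed, these generators commute with $L_z$, and $iL_z$ is one of them. Hence $TL_{z_\gamma}=L_{w_\gamma}T$. Intersecting kernels gives $T(z_*X)=w_*Y$. The same observation then gives $TL_{z_*}=L_{w_*}T$.

We now restrict $T$ to $z_*X$ and drop $z_*$ and $w_*$ from the notation. By Proposition 8, conjugation by $T$ maps
$$\mathfrak e_X=\{L_a+R_b:\ a,b\text{ skew-adjoint}\}$$
onto the corresponding set $\mathfrak e_Y$.

**Step 2: complex linearity.** The operator $TiT^{-1}$ belongs to $\mathfrak e_Y$, commutes with $\mathfrak e_Y$, and has square $-1$. So it equals $iL_{2w-1}$ for a central projection $w$. The isometry $C(y)=wy+(1-w)y^*$ normalizes $\mathfrak e_Y$, and $CT$ is complex-linear. Replace $T$ by $CT$. Conjugation by $T$ now maps $\mathfrak g_X=L_{\mathcal M}+R_{\mathcal M}$ onto $\mathfrak g_Y=L_{\mathcal N}+R_{\mathcal N}$.

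**Step 3: separating left from right.** We use two facts.

(a) *If $L_aR_b\in\mathfrak g$, then $[a,c]$ and $[b,d]$ have orthogonal central supports for all $c,d$.* Indeed, $[L_c,[R_d,\cdot\,]]$ vanishes on $\mathfrak g$, so $[a,c]\,\mathcal F\,[b,d]=0$.

(b) *If $[a,c]$ is central for all $c$, then $a$ is central.* Indeed, $a[a,c]=[a,ac]$ is central, so $[a,c]^2=[a[a,c],c]=0$. A central element with square zero vanishes.

The set $\mathcal A=TL_{\mathcal M}T^{-1}$ is an associative algebra and a Lie ideal of $\mathfrak g_Y$. Suppose that $L_a+R_b$ and $L_{a'}+R_{b'}$ belong to $\mathcal A$. Then so do $L_{[a,c]}$, $R_{[b',d]}$ and their product. By (a), the elements $[[a,c],c']$ and $[[b',d],d']$ have orthogonal central supports.

Let $z$ be the supremum of the central supports of all elements $[[a,c],c']$ arising in this way. By (b), whenever $L_a+R_b\in\mathcal A$, the elements $(1-z)a$ and $zb$ are central. Thus
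$$L_a+R_b=L_{z(a+b)}+R_{(1-z)(a+b)}.$$
Replace $(1-z)\mathcal N$ by its opposite algebra. This changes neither the quasi-Banach space $Y$ nor the set $\mathfrak e_Y$. We now have $\mathcal A\subset L_{\mathcal N}$.

The algebra $T^{-1}L_{\mathcal N}T$ lies in $\mathfrak g_X$ and contains $L_{\mathcal M}$. If it contains $L_a+R_b$, then it contains $L_bR_b$, so $b$ is central by (a). Hence $TL_{\mathcal M}T^{-1}=L_{\mathcal N}$. Taking commutants and using Lemma 4 gives $TR_{\mathcal M}T^{-1}=R_{\mathcal N}$. So there are algebra isomorphisms $\alpha,\beta:\mathcal M\to\mathcal N$ with
$$T(axb)=\alpha(a)T(x)\beta(b).\tag{7}$$

If $a$ is skew-adjoint, then $L_{\alpha(a)}=L_{a'}+R_{b'}$ with $a',b'$ skew-adjoint. By Lemma 4, $\alpha(a)=a'+b'$ is skew-adjoint. So $\alpha$ is a $*$-isomorphism, and likewise so is $\beta$.

**Step 4: the weight.** Identify $\mathcal N$ with $\mathcal M$ by means of $\beta$, and work in the algebra of locally measurable operators. For a projection $e$ with $\tau(e)<\infty$, let $T(e)=u_eh_e$ be the polar decomposition.

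By (7), $T(e)=\alpha(e)T(e)e$. For a nonzero projection $q\le e$, we have $T(e)q=\alpha(q)T(e)=T(q)\ne0$. Hence $u_e^*u_e=e$ and $u_eu_e^*=\alpha(e)$.

For a unitary $a\in e\mathcal Me$, we have $T(e)a=\alpha(a)T(e)$, so $a^*h_e^2a=h_e^2$. Thus $h_e$ is affiliated with the centre of $e\mathcal Me$. If $e\le f$, then $T(f)e=T(e)$, and uniqueness of the polar decomposition gives
$$u_fe=u_e,\qquad h_fe=h_e.$$

Consequently, there is a unitary $u$ with $ue=u_e$ for all $e$. Let $Z$ be the centre of $\mathcal M$, and let $c(e)$ be the central support of $e$. The centre of $e\mathcal Me$ is $Ze$, which is canonically isomorphic to $Zc(e)$. So the $h_e$ determine compatible positive operators affiliated with the algebras $Zc(e)$, each with support $c(e)$. Since $c(e)\uparrow1$, there is a positive injective $h$ affiliated with $Z$ such that $he=h_e$ for all $e$.

For $x\in\mathcal F$, we now have $T(x)=T(\ell(x))x=uhx$. For $x\in X$, this gives $(T(x)-uhx)e=0$ whenever $\tau(e)<\infty$ and $xe$ is bounded. These projections have supremum $1$, so $T(x)=uhx$.

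It remains to undo the passage to the opposite algebra and the composition with $C$. On the central summands concerned,
$$hJ(x)u=uh\,\big(u^*J(x)u\big),\qquad (uhJ(x))^*=u^*h\,\big(uJ(x)u^*\big)^*.$$
So both operations preserve the elementary form. ∎

## 7. Resonant algebras and Lorentz spaces

### Proof of Theorem B(1)

Suppose that $z$ is a Hilbert summand. Choose orthogonal nonzero finite-trace projections $f_0,f_1\le z$.

If $\mathcal M$ is atomless, apply Proposition 7, with $e_i=f_i$, to the generator of the rotations of the real plane spanned by $f_0$ and $f_1$. The only block is $1$, so $X=L^2$ with a proportional norm.

If $\mathcal M$ is atomic, take $f_0,f_1$ minimal. By (N2), $\|f_0\|=\|f_1\|$. For every $y$ orthogonal to $f_0+f_1$ and all real $a,b$,
$$\|y+af_0+bf_1\|=\big\|y+\sqrt{a^2+b^2}\,f_1\big\|.$$
By (N2), applied to the whole algebra, any two singular values can be merged in this way. So $\|\cdot\|$ is a multiple of $\|\cdot\|_2$ on $\mathcal F$. The argument of Step 6 of Proposition 7, with $z=1$ and $\mathcal D=\mathcal F$, shows that $X=L^2$ with a proportional norm.

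In all other cases, Theorem A shows that $T$ is elementary. ∎

### Proof of Theorem B(2)

We return to the original quasi-norms. By part 1, $T=uhJ$. Discard $u$ and transport $Y$ by $J^{-1}$. We may then assume that $\mathcal N=\mathcal M$ and $Tx=hx$. By the Radon–Nikodym theorem for traces, $\nu=\tau(k\,\cdot)$ for a positive injective $k$ affiliated with the centre. We must show that $h$ and $k$ are scalars.

Suppose not. Then the support of their joint spectral measure in $(0,\infty)^2$ contains distinct points $(h_0,k_0)$ and $(h_1,k_1)$. Put $\alpha=h_0/h_1$ and $\beta=k_0/k_1$, numbering the points so that $\beta\le1$.

Call a finite sum $\sum_ja_jp_j$ a *step element* if $a_j>0$ and the $p_j$ are orthogonal finite-trace projections. Its quasi-norm depends only on its *steps* $(a_j,s_j)$, where $s_j=\tau(p_j)$. We call $a_j$ the height and $s_j$ the width of the step.

**Claim.** Let $\lambda>1$. Replacing a step $(a,s)$ by $(\lambda^2\alpha a,\lambda^2\beta s)$, or by $(\lambda^2\alpha^{-1}a,\lambda^2\beta^{-1}s)$, does not decrease the quasi-norm, provided the total width is at most $\tau(1)/2$ before and after.

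By monotonicity, it suffices to prove this for $\lambda$ close to $1$. Let $z_i$ be the central projection on which both $h/h_i$ and $k/k_i$ lie in $(\lambda^{-1},\lambda)$. Then $z_0$ and $z_1$ are nonzero and orthogonal. Choose nonzero projections $r_i\le z_i$ with $\nu(r_0)=\nu(r_1)<\infty$ and $\tau(r_0+r_1)\le\tau(1)/2$.

Subdividing the step and replacing its pieces one at a time, we may assume that $s\le\tau(r_0)$. Choose $q_i\le r_i$ with $\tau(q_0)=s$ and $\nu(q_1)=\nu(q_0)$. Then $\tau(q_1)\le\lambda^2\beta s$. Realize the other steps by an element $y$ supported under $1-r_0-r_1$. We obtain
$$\|y+aq_0\|\le\|y+\lambda ah_0h^{-1}q_0\|=\|y+\lambda ah_0h^{-1}q_1\|\le\|y+\lambda^2\alpha aq_1\|.$$
The middle equality holds because the two images under $T$ have the same singular values with respect to $\nu$. Interchanging the indices gives the other replacement. This proves the claim.

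Now let $x$ be a step element of total width at most $\tau(1)/4$. For arbitrary integers $n_j\ge0$, let $\tilde x$ have steps $(\alpha^{n_j}a_j,\beta^{n_j}s_j)$. For each $j$ with $n_j>0$, apply the claim $n_j$ times to the $j$-th step, with $\lambda^{2n_j}=2$. We can do this starting from $x$ or, with the inverse replacements, from $\tilde x$. Throughout, the width of the $j$-th step is at most $2s_j$.

Doubling all heights and widths multiplies the quasi-norm by at most $4K$. Therefore
$$(4K)^{-1}\|x\|\le\|\tilde x\|\le4K\|x\|.\tag{8}$$

Let $\varphi(s)$ be the quasi-norm of a projection of trace $s$. By (8), $\alpha^n\varphi(\beta^ns)\asymp\varphi(s)$, uniformly in $n\ge0$ and finite $s\le\tau(1)/4$. If $\beta=1$, this forces $\alpha=1$, which is excluded. So $\beta<1$. Since $\varphi$ is nondecreasing, $\alpha\ge1$.

Define $p\in(0,\infty]$ by $\alpha=\beta^{-1/p}$. The same estimate and monotonicity give $\varphi(s)\asymp s^{1/p}$ in this range of $s$. If $p=\infty$, it follows that $\|x\|\asymp\|x\|_\infty$. If $p<\infty$, choose the $n_j$ so that all heights of $\tilde x$ lie in one interval $[A,\alpha A]$. Then
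$$\|x\|\asymp\|\tilde x\|\asymp\|\tilde x\|_p=\|x\|_p.$$

Every step element is a sum of four orthogonal, identically distributed step elements of total width at most $\tau(1)/4$. So this equivalence holds for all step elements. Approximating singular value functions from above and below extends it to $\mathcal F$. This contradicts the hypothesis. ∎

### Proof of Corollary D

The Lorentz quasi-norms are
$$\|x\|_{p,q}=\Big(\int_0^\infty\mu_t(x)^q\,d(t^{q/p})\Big)^{1/q},\qquad \|x\|_{p,\infty}=\sup_{t>0}t^{1/p}\mu_t(x).$$
They are lower semicontinuous, by Fatou's lemma and the lower semicontinuity of $\mu_t$ for convergence in measure [FK, Lemma 3.4].

A Hilbert summand would contain orthogonal projections $e,f$ of finite traces $s,t>0$ with
$$\|e+\theta f\|^2=s^{2/p}+\theta^2t^{2/p}\qquad(0\le\theta\le1).$$
For $q=\infty$, the left side is constant for small $\theta$, which is impossible. For $q<\infty$,
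$$\|e+\theta f\|^q=s^{q/p}+\theta^q\big((s+t)^{q/p}-s^{q/p}\big).$$
Comparing the two formulas as $\theta\to0$ forces $q=2$. Then $(s+t)^{2/p}=s^{2/p}+t^{2/p}$, so $p=2$. Hence there is no Hilbert summand, and Theorem A applies.

If $\mathcal M$ is atomless and $p\ne q$, the quasi-norm is not equivalent on $\mathcal F$ to any $L^r$ quasi-norm. So Theorem B(2) applies. If $\nu\circ J=\kappa\tau$, then $\|auJ(x)\|_{p,q}=a\kappa^{1/p}\|x\|_{p,q}$. Thus $auJ$ is an isometry exactly when $\kappa=a^{-p}$. ∎
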